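\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\PROP}{\mathsf{PROP}}
\newcommand{\WPROP}{\mathsf{WPROP}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bs}{\mathbf{s}}

\title{A Short Proof that One Quarter Each Ensures Proportionality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of indivisible items to $n$ agents with additive preferences, where no item has cost or value above one dollar.
Wu, Zhang and Zhou proved that a total subsidy of $n/4$ dollars is enough to make some allocation proportional, and that $(n-1)/2$ dollars are enough when agents have weights.
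We give a short proof of their theorem.
For equal weights, we run round robin once from each of the $n$ starting agents and keep the cheapest outcome.
A count that looks at one agent at a time shows that this outcome needs at most $\lfloor n^2/4\rfloor/n$ dollars, which is optimal for every $n$.
For arbitrary weights, one minimum-cost flow achieves the same bound.
The optimal weighted bound was previously proved by a fixed-point argument, which gave a polynomial-time algorithm only for constant $n$.
Our algorithms run in polynomial time for all $n$, and their allocations are proportional up to one item before any money is paid.
\end{abstract}

\section{Introduction}\label{sec:intro}

Suppose that a set $M$ of $m$ indivisible items has to be divided among a set $N$ of $n$ agents.
If the items are chores, agent $i$ has an additive cost function $c_i$; if they are goods, she has an additive valuation function $v_i$.
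A partition $\bX=(X_1,\ldots,X_n)$ of the chores is \emph{proportional} (PROP)~\cite{Steinhaus48} if $c_i(X_i)\le c_i(M)/n$ for each agent $i$.
For goods the requirement is $v_i(X_i)\ge v_i(M)/n$.
A single item already makes this impossible, so one must either weaken the requirement or compensate the agents for whom it fails.

\paragraph{Relaxations.}
\emph{Proportionality up to one item} (PROP1)~\cite{CFS17} lets each agent discard one chore, or add one good, before she compares her bundle with her share.
Round robin, in which the agents take turns picking their favorite remaining item, achieves this for goods and for chores~\cite{CKMPSW19,ACIW22}.
PROP1 allocations also exist for weighted agents and for mixtures of goods and chores, known as \emph{mixed manna}~\cite{AMS20}.

\paragraph{Proportionality with Money.}
Assume that no item has cost or value above one dollar.
Wu, Zhang and Zhou~\cite{WZZ23} showed that the total subsidy needed for proportionality can be as large as
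\begin{equation*}
    \tau(n)=\max_{k\in\{0,\ldots,n\}}\frac{k(n-k)}{n}=
    \begin{cases}
        n/4 & \text{for even } n,\\
        (n^2-1)/(4n) & \text{for odd } n.
    \end{cases}
\end{equation*}
Their main theorem (Result~3 in their paper) states that a PROP1 allocation needing at most $n/4$ dollars can be computed in polynomial time, for chores and for goods, and that $(n-1)/2$ dollars suffice for weighted agents.
The proof of the $n/4$ bound reduces to agents with a common ranking, divides the items with a moving knife, and plays two rounding schemes against each other.
Items that are cut more than once form a separate case.

Wu, Xue and Zhou~\cite{WXZ25} gave a simpler proof for equal weights, which avoids fractional allocations, reaches $\tau(n)$, and covers mixed manna.
Their analysis establishes two properties of a single allocation: the agents' excesses over their shares have a non-positive sum, and any two excesses differ by at most one.\footnote{Our description of~\cite{WXZ25}, and our comparison with it, rely on its abstract and on the account in~\cite[Section~1.1]{GSW26}.}
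For weighted agents the bound was lowered to $n/3-1/6$~\cite{WZ24,GSW25}, and recently to $\tau(n)$ by Garg, Sharma and Wu~\cite{GSW26}, also for mixed manna.
This last proof perturbs the instance, applies the Knaster--Kuratowski--Mazurkiewicz (KKM) theorem, and then reallocates items along augmenting trees.
Its algorithm is polynomial when $n$ is constant.

\subsection{Our Results}

We show that for equal weights no new algorithm is needed: it is enough to choose who starts round robin.

\smallskip
\noindent\textbf{Result 1} (Theorems~\ref{thm:equal} and~\ref{thm:goods})\textbf{.}
For chores or for goods, fix a cyclic order of the agents and run round robin from each of the $n$ starting points.
All $n$ allocations are PROP1, and one of them needs a total subsidy of at most $\tau(n)\le n/4$.
\smallskip

The proof exchanges the order of a summation.
Instead of adding up what all agents receive in one run, we add up what one agent receives in all runs.
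That sum is bounded using only her own sorted list of costs.
Hence we never compare the excesses of two agents, maintain an invariant, transform the instance, or cut an item.

For weighted agents we replace the $n$ runs by one linear optimization.

\smallskip
\noindent\textbf{Result 2} (Theorems~\ref{thm:weighted} and~\ref{thm:mixed})\textbf{.}
For arbitrary weights, and for chores, goods or mixed manna, one minimum-cost flow computation gives a weighted PROP1 allocation that needs a total subsidy of at most $\tau(n)$.
\smallskip

Since $\tau(n)\le\min\{n/4,(n-1)/2\}$, these results contain the whole main theorem of~\cite{WZZ23}.
Result~2 also reproves the existence theorem of~\cite{GSW26} without perturbations or fixed points.
To our knowledge, it gives the first algorithm for the optimal weighted bound that is polynomial in $n$.
Result~1 uses no outside theorem, and Result~2 uses only the integrality of network flows.
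We do not revisit the separate results of~\cite{WZZ23} on envy-freeness and on proportionality up to any item for identical costs.

\subsection{Other Related Works}

Bounds on the subsidy needed for envy-freeness were studied by Halpern and Shah~\cite{HS19} and by Brustle et al.~\cite{BDNSV20}, who obtained the optimal total of $n-1$ for additive goods.

Several of our ingredients come from earlier work.
Bounding a pick by the corresponding entry of the agent's sorted list is the observation behind the reduction of Bouveret and Lema\^itre~\cite{BL16}.
The expression $k(n-k)/n$ arises in the analysis of identical costs in~\cite{WZZ23}, where it bounds a sum over agents; we use it for a sum over runs.
The constraints in Section~\ref{sec:weighted}, and the fact that they fix an agent's cost up to one item, come from the utility guarantee of Budish et al.~\cite{BCKM13} and are close to the rounding of Shmoys and Tardos~\cite{ST93}.
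Such constraints have been used to obtain weighted PROP1 allocations~\cite{AGM23,HSV22,PN23}.
The last step of Theorem~\ref{thm:weighted} follows an idea of~\cite{GSW26}, who rescale each agent's excess and finish with Jensen's inequality.
Their scaling factors come from the KKM theorem, whereas ours are given by an explicit formula.

\subsection{Organization of the Paper}

Section~\ref{sec:prelim} fixes the notation.
Sections~\ref{sec:equal} and~\ref{sec:weighted} prove Results~1 and~2 for chores, and can be read independently.
Section~\ref{sec:conclusion} lists open questions.
Goods and mixed manna are treated in Appendices~\ref{sec:goods} and~\ref{sec:mixed}.

\section{Preliminary}\label{sec:prelim}

Let $N=\{1,\ldots,n\}$.
Chore $e$ costs agent $i$ an amount $c_i(e)\in[0,1]$, and $c_i(S)=\sum_{e\in S}c_i(e)$ for $S\subseteq M$.
An \emph{allocation} $\bX=(X_1,\ldots,X_n)$ is a partition of $M$ into possibly empty bundles.
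The share of agent $i$ is $\PROP_i=c_i(M)/n$.
We write $S+e$ for $S\cup\{e\}$, $S-e$ for $S\setminus\{e\}$, and $t^+$ for $\max\{t,0\}$.
Statements about running time assume rational input.

\begin{definition}[PROP1]
An allocation $\bX$ is PROP1 if every agent $i$ with $X_i\ne\emptyset$ has a chore $e\in X_i$ with $c_i(X_i-e)\le\PROP_i$.
\end{definition}

\begin{definition}[Subsidy]
The subsidy of agent $i$ under $\bX$ is $s_i=(c_i(X_i)-\PROP_i)^+$, the least non-negative payment for which $c_i(X_i)-s_i\le\PROP_i$.
The total subsidy of $\bX$ is $\|\bs\|_1=\sum_{i\in N}s_i$.
\end{definition}

\section{Agents with Equal Weights}\label{sec:equal}

We begin by recalling why $\tau(n)$ cannot be improved.

\begin{lemma}[\cite{WZZ23}]\label{lem:lower}
For each $n$, there is an instance in which all allocations have total subsidy at least $\tau(n)$.
\end{lemma}
\begin{proof}
Take $k=\lfloor n/2\rfloor$ chores that cost $1$ to everyone, so that every share is $k/n$.
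At most $k$ agents have non-empty bundles, and together they need at least $k-k\cdot k/n=\tau(n)$.
\end{proof}

\paragraph{The Algorithm.}
Algorithm~\ref{alg:rr} tries all $n$ rotations of one picking order.
It is convenient to label each turn by the number of chores that remain.
Ties are broken arbitrarily, and the running time is $O(nm^2)$.

\begin{algorithm}[htbp]
\caption{Rotating Round Robin}\label{alg:rr}
\KwIn{Chores $M$, agents $N$, and cost functions $c_1,\ldots,c_n$.}
\For{each run $\ell=1,\ldots,n$}{
    Start with all bundles empty\;
    \For{$r=m,m-1,\ldots,1$}{
        The agent $i$ with $i\equiv r+\ell\pmod n$ takes her cheapest remaining chore\;
    }
}
\KwOut{Among the $n$ allocations, one with the least total subsidy.}
\end{algorithm}

The analysis rests on one fact about a sorted list.

\begin{lemma}\label{lem:list}
Let $1\ge a_1\ge\cdots\ge a_m\ge0$, and put $a_r=0$ for $r>m$.
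For $j=1,\ldots,n$, let $b_j=a_j+a_{j+n}+a_{j+2n}+\cdots$, and let $\mu$ be the average of $b_1,\ldots,b_n$.
Then $b_j-a_j\le\mu$ for all $j$, and
\begin{equation*}
    \sum_{j=1}^n(b_j-\mu)^+\le\tau(n).
\end{equation*}
\end{lemma}
\begin{proof}
Comparing term by term gives $b_j-a_j\le b_n\le b_j$ for all $j$.
Thus $b_j-a_j\le b_n\le\mu$, and all $b_j$ lie in $[b_n,b_n+1]$.
Let $J=\{j:b_j>\mu\}$. Since the pairs within $J$ cancel,
\begin{equation*}
    \sum_{j\in J}(b_j-\mu)=\frac1n\sum_{j\in J}\sum_{j'\notin J}(b_j-b_{j'})\le\frac{|J|\,(n-|J|)}{n}\le\tau(n).\qedhere
\end{equation*}
\end{proof}

\begin{theorem}\label{thm:equal}
Algorithm~\ref{alg:rr} returns a PROP1 allocation with total subsidy at most $\tau(n)$.
\end{theorem}
\begin{proof}
Fix an agent $i$ and apply Lemma~\ref{lem:list} to her costs $a_1\ge\cdots\ge a_m$, so that $\mu=\PROP_i$.
At turn $r$ there are $r$ chores left, and the cheapest of them costs her at most $a_r$.
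In run $\ell$ she has the turns $j,j+n,j+2n,\ldots$, where $j\in\{1,\ldots,n\}$ and $j\equiv i-\ell\pmod n$.
Hence her bundle costs at most $b_j$.
Without her last pick it costs at most $b_j-a_j\le\PROP_i$, so every run is PROP1.

Over the $n$ runs, $j$ takes each value once.
Her subsidies in all runs therefore add up to at most $\sum_j(b_j-\mu)^+\le\tau(n)$.
Summing over the agents, the $n$ runs together need at most $n\cdot\tau(n)$, so the cheapest run needs at most $\tau(n)$.
\end{proof}

The proof also shows that if the starting agent is uniformly random, then \emph{each} agent receives at most one quarter in expectation.
A fixed starting agent is not enough, as the next example shows.

\begin{example}
Take chores $e_1,\ldots,e_n$, where $c_i(e_r)=1$ if $r\le i$ and $c_i(e_r)=0$ otherwise, and break ties toward larger indices.
In run $n$, agent $i$ takes $e_i$ and needs $1-i/n$, for a total of $(n-1)/2$.
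In run $n-1$, each agent $i<n$ takes $e_{i+1}$ and agent $n$ takes $e_1$, so nobody needs a subsidy.
\end{example}

\section{Agents with General Weights}\label{sec:weighted}

Now agent $i$ has a weight $w_i\ge0$, where $\sum_i w_i=1$, and her share is $\WPROP_i=w_i\cdot c_i(M)$.
Subsidies and WPROP1 are defined as in Section~\ref{sec:prelim}, with $\WPROP_i$ in place of $\PROP_i$.
In round robin with equal weights, an agent has a $1/n$ fraction of the last $r$ turns, up to rounding.
Here we require that she gets a $w_i$ fraction of her $r$ costliest chores, up to rounding.

\subsection{Allocations within Quota}

Let $e_{i1},\ldots,e_{im}$ list the chores in non-increasing order of $c_i$.
Put $\delta_{ir}=c_i(e_{ir})-c_i(e_{i,r+1})$ for $r<m$, and $\delta_{im}=c_i(e_{im})$.
A \emph{fractional bundle} is a vector $x_i\in[0,1]^M$ with cost $c_i(x_i)=\sum_e c_i(e)x_i(e)$; we identify a set with its indicator vector.
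Writing $z_{ir}(x_i)=\sum_{q\le r}x_i(e_{iq})$, summation by parts gives
\begin{equation}\label{eq:parts}
    c_i(x_i)=\sum_{r=1}^m\delta_{ir}\, z_{ir}(x_i),
    \qquad\text{where } \delta_{ir}\ge0 \text{ and } \sum_{r=1}^m\delta_{ir}\le1 .
\end{equation}
A \emph{fractional allocation} $\bx=(x_1,\ldots,x_n)$ satisfies $\sum_i x_i(e)=1$ for every $e$.
We say that it is \emph{within quota} if
\begin{equation}\label{eq:quota}
    \lfloor w_i r\rfloor\le z_{ir}(x_i)\le\lceil w_i r\rceil
    \qquad\text{for all } i\in N \text{ and } r\in\{1,\ldots,m\}.
\end{equation}
The uniform allocation $\bx^0$, given by $x^0_i(e)=w_i$, is within quota.
It has $z_{ir}(x_i^0)=w_ir$ and $c_i(x^0_i)=\WPROP_i$.

We use the integrality theorem for flows (see~\cite{AMO93}): if a network with integer supplies, integer lower and upper arc bounds, and rational arc costs has a feasible flow, then it has a minimum-cost flow that is integral, and such a flow can be found in polynomial time.

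\begin{lemma}\label{lem:flow}
Among the fractional allocations within quota, every linear function has an integral minimizer, which can be found in polynomial time.
\end{lemma}
\begin{proof}
Give each agent $i$ a directed path $(i,1)\to\cdots\to(i,m)\to t$ to a common sink $t$.
The arc leaving $(i,r)$ has bounds $\lfloor w_ir\rfloor$ and $\lceil w_ir\rceil$.
Each chore is a node that supplies one unit, and there is an arc from $e_{ir}$ to $(i,r)$ with bounds $0$ and $1$, whose flow we call $x_i(e_{ir})$.
By conservation, the arc leaving $(i,r)$ carries $z_{ir}(x_i)$.
So the feasible flows are exactly the fractional allocations within quota, and $\bx^0$ is one of them.
Use the coefficients of the linear function as costs on the arcs leaving the chores.
\end{proof}

\subsection{Choosing the Allocation and Bounding the Subsidy}

\paragraph{The Algorithm.}
For each agent $i$, compute the cost $L_i$ that corresponds to rounding all her quotas down, and its gap $g_i$ to her share:
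\begin{equation*}
    L_i=\sum_{r=1}^m\delta_{ir}\lfloor w_ir\rfloor,
    \qquad
    g_i=\WPROP_i-L_i=\sum_{r=1}^m\delta_{ir}\big(w_ir-\lfloor w_ir\rfloor\big)\ge0 .
\end{equation*}
Let $N^+=\{i:g_i>0\}$.
Using Lemma~\ref{lem:flow}, return an integral allocation $\bX$ within quota that minimizes
\begin{equation*}
    \Phi(\bx)=\sum_{i\in N^+}\frac{c_i(x_i)-L_i}{g_i}.
\end{equation*}

\begin{theorem}\label{thm:weighted}
The allocation $\bX$ is computed in polynomial time and has total subsidy at most $\tau(n)$.
\end{theorem}
\begin{proof}
The function $\Phi$ is linear up to a constant, so Lemma~\ref{lem:flow} applies, and $\Phi(\bX)\le\Phi(\bx^0)=|N^+|\le n$.
Let $u_i=c_i(X_i)-L_i$. Then $s_i=(u_i-g_i)^+$, and $0\le u_i\le1$ by~\eqref{eq:parts} and~\eqref{eq:quota}.
If $g_i=0$, then $w_ir$ is an integer whenever $\delta_{ir}>0$, which forces $u_i=0$.
So the set $S$ of agents with a positive subsidy is contained in $N^+$.

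Let $k=|S|$, and put $y_i=u_i/g_i>1$ for $i\in S$.
All terms of $\Phi(\bX)$ are non-negative, so $\sum_{i\in S}y_i\le n$.
The Cauchy--Schwarz inequality then gives $\sum_{i\in S}1/y_i\ge k^2/n$.
Since $u_i\le1$,
\begin{equation*}
    \|\bs\|_1=\sum_{i\in S}u_i\Big(1-\frac1{y_i}\Big)\le\sum_{i\in S}\Big(1-\frac1{y_i}\Big)\le k-\frac{k^2}{n}\le\tau(n).\qedhere
\end{equation*}
\end{proof}

\subsection{WPROP1 before the Payments}

\begin{lemma}\label{lem:wprop1}
Every integral allocation within quota is WPROP1.
\end{lemma}
\begin{proof}
Suppose $X_i\ne\emptyset$, and let $e=e_{i\rho}$ be the first chore in the list of agent $i$ that belongs to $X_i$.
Then $z_{ir}(X_i-e)$ is $0$ for $r<\rho$, and is at most $\lceil w_ir\rceil-1$ for $r\ge\rho$.
In both cases it is at most $w_ir$, so $c_i(X_i-e)\le\WPROP_i$ by~\eqref{eq:parts}.
\end{proof}

\section{Conclusion and Open Questions}\label{sec:conclusion}

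The optimal subsidy for proportionality follows from comparing an allocation with an average.
For equal weights the average is over the rotations of round robin, and for general weights it is the uniform fractional allocation.
We leave two questions.
Can the flow in Section~\ref{sec:weighted} be replaced by a picking rule as plain as round robin?
And since both proofs use additivity through the sorted list of item costs, how far does the bound $\tau(n)$ extend beyond additive preferences?

\appendix

\section{Round Robin for Goods}\label{sec:goods}

For goods we have $v_i(e)\in[0,1]$, $\PROP_i=v_i(M)/n$ and $s_i=(\PROP_i-v_i(X_i))^+$.
An allocation is PROP1 if every agent $i$ with $X_i\ne M$ has a good $e\notin X_i$ with $v_i(X_i+e)\ge\PROP_i$.
The lower bound of~\cite{WZZ23} again uses $k=\lfloor n/2\rfloor$ unit items: at least $n-k$ agents get nothing, and each of them needs $k/n$.

Modify Algorithm~\ref{alg:rr} so that the turns are taken in the order $r=1,\ldots,m$, and each agent takes her most valuable remaining good.

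\begin{theorem}\label{thm:goods}
The modified algorithm returns a PROP1 allocation of the goods with total subsidy at most $\tau(n)$.
\end{theorem}
\begin{proof}
Fix an agent $i$ and apply Lemma~\ref{lem:list} to her values $a_1\ge\cdots\ge a_m$, so that $\mu=\PROP_i$.
Only $r-1$ goods are gone before turn $r$, so her pick at that turn is worth at least $a_r$.
Thus her bundle is worth at least $b_j$ in the run where she has the turns $j,j+n,\ldots$.
Deviations from an average sum to zero, so her subsidies in all runs add up to at most
$\sum_j(\mu-b_j)^+=\sum_j(b_j-\mu)^+\le\tau(n)$.
Summing over the agents, the cheapest of the $n$ runs needs at most $\tau(n)$.

PROP1 follows from the usual argument for round robin.
Let $e$ be the good outside $X_i$ that $i$ values most, and let $i'\ne i$.
To agent $i$, the first pick of $i'$ is worth at most $v_i(e)$.
Each later pick of $i'$ is worth at most the most recent pick of $i$, and these picks of $i$ are distinct.
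Hence $v_i(X_{i'})\le v_i(X_i+e)$, which also holds for $i'=i$.
Averaging over $i'$ gives $\PROP_i\le v_i(X_i+e)$.
\end{proof}

\section{Weighted Goods and Mixed Manna}\label{sec:mixed}

We now allow $c_i(e)\in[-1,1]$, and keep the formulas $\WPROP_i=w_i\cdot c_i(M)$ and $s_i=(c_i(X_i)-\WPROP_i)^+$.
Goods are the special case $c_i=-v_i$.
An allocation is WPROP1 if each agent's cost is at most her share, possibly after one item is removed from or added to her bundle.

\begin{theorem}\label{thm:mixed}
For any weights and any costs in $[-1,1]$, a WPROP1 allocation with total subsidy at most $\tau(n)$ can be computed in polynomial time.
\end{theorem}
\begin{proof}
Call an item $e$ a \emph{good}, with sign $\sigma(e)=-1$, if $c_i(e)<0$ for some $i$.
Otherwise call it a \emph{chore}, with sign $\sigma(e)=1$.

\smallskip
\noindent\emph{Agents who agree on signs.}
Assume first that every good has non-positive cost to all agents, as is the case when $c_i=-v_i$.
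Define the list $e_{i1},\ldots,e_{im}$ and the numbers $\delta_{ir}$ from $|c_i(e)|$ instead of $c_i(e)$, and count items with their signs:
\begin{equation*}
    z_{ir}(x_i)=\sum_{q\le r}\sigma(e_{iq})\,x_i(e_{iq}),
    \qquad
    h_{ir}=\sum_{q\le r}\sigma(e_{iq}).
\end{equation*}
Then~\eqref{eq:parts} still holds, and $z_{ir}(x_i^0)=w_ih_{ir}$.
Replace $w_ir$ by $w_ih_{ir}$ in~\eqref{eq:quota}, in the arc bounds, and in the definitions of $L_i$ and $g_i$.
In the network of Lemma~\ref{lem:flow}, let each good demand one unit, reverse its arcs, and let $t$ absorb the net supply.
The arc leaving $(i,r)$ on the path again carries $z_{ir}(x_i)$.
Its bounds may be negative, which is harmless because shifting an arc's flow by an integer preserves integrality.
So Lemma~\ref{lem:flow} holds, and the proof of Theorem~\ref{thm:weighted} applies with $w_ih_{ir}$ in place of $w_ir$.

For WPROP1, let $e_{i\rho}$ be the first item in the list of agent $i$ that is either a chore in $X_i$ or a good outside $X_i$.
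Let $Y$ be her bundle after removing this chore or adding this good.
If there is no such item, put $\rho=m+1$ and $Y=X_i$.
For $r<\rho$, the bundle $Y$ contains all the goods and none of the chores among her first $r$ items, so $z_{ir}(Y)\le w_ih_{ir}$.
For $r\ge\rho$, we have $z_{ir}(Y)=z_{ir}(X_i)-1\le w_ih_{ir}$.
Hence $c_i(Y)\le\WPROP_i$ by~\eqref{eq:parts}.

\smallskip
\noindent\emph{The general case.}
As in~\cite{GSW26}, put $c'_i(e)=\min\{c_i(e),0\}$ for goods and $c_i'(e)=c_i(e)$ for chores.
Compute an allocation $\bX'$ for the costs $c'$ as above.
Obtain $\bX$ by moving every good whose holder has positive cost for it to an agent who has negative cost for it.
Agent $i$ loses only items with $c'_i(e)=0$ and gains only items with $c'_i(e)<0$, and $c_i$ agrees with $c_i'$ on $X_i$.
Thus $c_i(X_i)\le c'_i(X'_i)$, while $w_ic'_i(M)\le\WPROP_i$.
So no subsidy increases.

Finally, suppose $c_i(X_i)>\WPROP_i$.
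Then $i$ also exceeds her share in $\bX'$ under $c'$.
The item $e$ that certifies WPROP1 there must have $c_i'(e)\ne0$, and hence $c'_i(e)=c_i(e)$.
If $e$ is a chore, then it is still in $X_i$, and $c_i(X_i-e)\le c_i'(X_i'-e)\le\WPROP_i$.
If $e$ is a good, then $c_i(X_i+e)\le c_i'(X_i'+e)\le\WPROP_i$.
Therefore $\bX$ is WPROP1.
\end{proof}

\end{document}
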